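\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gram matrices of harmonic forms and the Euler number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact Riemannian $2n$-manifold with $b_1(X)>0$. Huang and Tan
proved that $\chi(X)=0$ if the sum of the $n$ lowest eigenvalues of the
curvature operator is almost nonnegative at the scale of the diameter, and
that $(-1)^n\chi(X)\geq0$ if the same holds for the $n+1$ lowest. We give a
short elementary proof, with an explicit constant. The Poincar\'e inequality,
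applied once to the pointwise Gram matrix of a basis of harmonic forms, bounds
the Betti numbers of a cyclic cover of degree $4^n$, and the theorem follows
because $\chi(X)$ is an integer. No Sobolev inequality, Moser iteration or
twisted Dirac operator is needed, either directly or through a citation.
\end{abstract}

\section{Introduction}

Let $(X,g)$ be a compact connected Riemannian manifold without boundary, of
dimension $m\geq2$ and not necessarily orientable, and write
$\lambda_1\leq\cdots\leq\lambda_{\binom m2}$ for the eigenvalues of its
curvature operator. If $\lambda_1\geq0$, then Bochner's method shows that
harmonic forms are parallel, whence $b_k(X)\leq\binom mk$. Gallot \cite{Gal},
building on work of Li \cite{Li}, showed that this bound survives when
$\lambda_1\diam(X)^2$ is slightly negative. Petersen and Wink \cite{PW} found
that for $k\leq p\leq m/2$ it is enough to control the sum
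$\lambda_1+\cdots+\lambda_{m-p}$.

A manifold has \emph{almost nonnegative curvature operator} if, for every
$\varepsilon>0$, it carries a metric with
$\lambda_1\diam(X)^2\geq-\varepsilon$. Herrmann, Sebastian and Tuschmann
\cite[Question 4.6]{HST} asked whether this forces $\chi(X)\geq0$.

For $1\leq p\leq\lfloor m/2\rfloor$, $\kappa\leq0$, $D>0$ and
$\Lambda=\sqrt{-\kappa}\,D$, let $\mathfrak X(p,\kappa,D,\Lambda)$ be the
class of those $(X,g)$ for which
\[
\lambda_1+\cdots+\lambda_{m-p}\geq(m-p)\kappa\quad\text{everywhere},
\qquad \diam(X)\leq D.
\]
Huang and Tan gave the following partial answer to the question, with an
unspecified constant $C(n)>0$. The purpose of this article is to prove it
simply.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{HT}}]\label{main}
Let $X\in\mathfrak X(p,\kappa,D,\Lambda)$ have dimension $2n$, and suppose
that $H^1_{dR}(X)\neq0$ and
\[
\Lambda\leq C(n):=\frac1{9n\,4^n}.
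\]
(1) If $p=n$, then $\chi(X)=0$.\\
(2) If $p=n-1$, then $(-1)^n\chi(X)\geq0$.
\end{theorem}

As they observed, the theorem settles the question in dimension four.

\begin{corollary}[cf.\ {\cite[Corollary 1.3]{HT}}]\label{four}
If $X\in\mathfrak X(1,\kappa,D,\Lambda)$ has dimension $4$ and
$\Lambda\leq C(2)/4$, then $\chi(X)\geq0$.
\end{corollary}

The proof in \cite{HT} deforms $d+d^*$ by a harmonic $1$-form and establishes
a vanishing theorem for Morse--Novikov cohomology. It needs an integral
identity for the deformed operator, a uniform Sobolev inequality, and Moser
iteration for both the $1$-form and the twisted harmonic forms. Huang and
Zhang \cite{HZ} extended that method to integral curvature bounds.

The argument closest to ours is that of Chen, Ge and Han \cite{CGH}, which Cai
\cite[Section 2]{Cai} adapted to lower bounds on
$\lambda_1+\cdots+\lambda_n$. For a sequence of metrics on a fixed manifold
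with infinite fundamental group, they bound the Euler numbers of finite covers
and then use multiplicativity. We borrow this use of covers. Together with the
Betti number estimate of \cite{PW}, it would already give Theorem \ref{main}
with some constant. That shortcut, however, only moves the analysis into a
citation. The estimates in \cite{CGH,PW} come from the Li--Gallot method (see
\cite{Ber}), in which an isoperimetric inequality gives a Sobolev inequality,
iteration gives an $L^\infty$ bound for harmonic forms, and a lemma of Li
turns this into a bound on dimension.

We replace that whole chain by the following inequality, whose proof is one
integration by parts and some linear algebra. Here $\mu(X)$ is the first
positive eigenvalue of the Laplacian on functions, and $\Ric_k$ is the
curvature term in the Weitzenb\"ock formula on $k$-forms.

\begin{theorem}\label{betti}
If $\Ric_k\geq-K$ for a constant $K\geq0$, then
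\[
\Big(1-\frac{2K}{\mu(X)}\Big)\,b_k(X)\leq\binom mk .
\]
\end{theorem}

\begin{remark}
Theorem \ref{betti} is the only step that we put forward as new. Bounds for
Betti numbers in terms of the spectrum on functions were obtained earlier from
Kato's inequality, by Hess, Schrader and Uhlenbrock \cite{HSU} and by Gallot
and Meyer \cite{GM}. The trace of the Gram matrix used below is the function
in Li's lemma \cite{Li}, and similar matrices, built from holomorphic
sections, serve as test functions for $\mu$ in \cite{BLY}. Unlike the
Li--Gallot estimate, Theorem \ref{betti} says nothing when $2K\geq\mu(X)$. We
do not treat the further results of \cite{HT} on Morse--Novikov cohomology and
Killing fields.
\end{remark}

We take for granted only textbook facts, chiefly the Hodge theorem and the
identities \eqref{bochner} and \eqref{poor}. The three lemmas below are known,
and we prove each of them so that the whole argument is in view.

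\section{Preliminaries}

\subsection{Curvature operator}

On $k$-forms the Hodge Laplacian is
$\Delta_d=dd^*+d^*d=\nabla^*\nabla+\Ric_k$, and $\Ric_1$ is the Ricci tensor.
Thus every $k$-form $\alpha$ satisfies Bochner's formula
\begin{equation}\label{bochner}
\tfrac12\Delta_d|\alpha|^2=\langle\Delta_d\alpha,\alpha\rangle
-|\nabla\alpha|^2-\langle\Ric_k\alpha,\alpha\rangle .
\end{equation}
Let $e_1,\dots,e_m$ be an orthonormal basis of $T_xX$. We identify
$\bigwedge^2T_xX$ with $\mathfrak{so}(T_xX)$ by letting the unit vector
$e_i\wedge e_j$ send $e_i$ to $e_j$, $e_j$ to $-e_i$, and the other basis
vectors to $0$. This Lie algebra acts on forms by skew-symmetric derivations.
If $\{\Xi_a\}$ is an orthonormal eigenbasis of the curvature operator, then
\begin{equation}\label{poor}
\langle\Ric_k\alpha,\alpha\rangle=\sum_a\lambda_a|\Xi_a\alpha|^2;
\end{equation}
see \cite{Poor} or \cite[Lemmas 9.3.3 and 9.4.3]{Pet}. The next lemma and its
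proof are essentially those of Petersen and Wink \cite[Section 2]{PW}.

\begin{lemma}\label{curv}
Let $X\in\mathfrak X(p,\kappa,D,\Lambda)$. If $k\leq p$ or $k\geq m-p$, then
$\Ric_k\geq k(m-k)\kappa$.
\end{lemma}

\begin{proof}
Put $q=\min\{k,m-k\}\leq p$, and let $\alpha$ be a unit $k$-form at a point.
We claim that
\begin{equation}\label{weights}
\sum_a|\Xi_a\alpha|^2=q(m-q),\qquad |\Xi_a\alpha|^2\leq q .
\end{equation}
The sum is the same for all orthonormal bases of $\bigwedge^2T_xX$, so we may
compute it with the elements $L=e_i\wedge e_j$, $i<j$. The operator $L^*L$
fixes a monomial $e^I$ if exactly one of $i,j$ lies in $I$, and kills it
otherwise. Hence $\sum_LL^*L=k(m-k)=q(m-q)$.

Next, in a suitable orthonormal basis $\Xi_a=\sum_jc_j\,e_{2j-1}\wedge e_{2j}$
with $\sum_jc_j^2=1$. Its eigenvalues on $1$-forms are $\pm\sqrt{-1}\,c_j$,
together with $0$ if $m$ is odd. An eigenvalue on $k$-forms is obtained by
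choosing $k$ of these $m$ numbers and adding them. A pair $\pm\sqrt{-1}\,c_j$
contributes only if one member is chosen and the other is not, which happens
for at most $q$ pairs. By Cauchy--Schwarz the eigenvalue has modulus at most
$\sqrt q$. As $\Xi_a$ is skew-symmetric, this proves \eqref{weights}.

If $q=0$, all terms of \eqref{poor} vanish. Otherwise, subject to
\eqref{weights}, the right side of \eqref{poor} is smallest when each of the
$m-q$ lowest eigenvalues has the full weight $q$. Since $m-q\geq m-p$, the
average of these eigenvalues is at least $\kappa$. Therefore
\[
\langle\Ric_k\alpha,\alpha\rangle\geq q(\lambda_1+\cdots+\lambda_{m-q})
\geq q(m-q)\kappa.\qedhere
\]
\end{proof}

\subsection{Poincar\'e inequality}

All integrals are taken with respect to the Riemannian measure
\emph{normalized to have total mass one}. By the variational characterization
of $\mu=\mu(X)$, every smooth function $f$ satisfies
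\begin{equation}\label{poincare}
\int_Xf^2-\Big(\int_Xf\Big)^2\leq\frac1\mu\int_X|df|^2 .
\end{equation}
To bound $\mu$ from below, a crude form of the gradient estimate of Li and Yau
\cite{LY} is enough.

\begin{lemma}\label{gap}
If $\Ric_1\geq-K$ with $K\geq0$, then $4\mu+2K\geq\diam(X)^{-2}$.
\end{lemma}

\begin{proof}
Let $\Delta_du=\mu u$ with $\max|u|=1$. Put $A=2\mu+K$ and $P=|du|^2+Au^2$.
Since $\Delta_d\,du=\mu\,du$, formula \eqref{bochner} for $du$ and for $u$
gives
\[
\tfrac12\Delta_dP\leq(\mu+K)|du|^2+A(\mu u^2-|du|^2)=\mu(Au^2-|du|^2).
\]
At a maximum point of $P$ we have $\Delta_dP\geq0$, so $|du|^2\leq Au^2$
there. Thus $|du|^2\leq\max P\leq2A$ on all of $X$. The function $u$ has mean
zero, so $|u|$ takes both values $0$ and $1$. Hence
$1\leq\sqrt{2A}\,\diam(X)$.
\end{proof}

\section{Gram matrix of harmonic forms}

Bochner's inequality holds for all harmonic forms at once, so it is an
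inequality between symmetric matrices. We pair it with the Gram matrix itself.

\begin{proof}[\textbf{Proof of Theorem \ref{betti}}]
Write $b=b_k(X)$, $r=\binom mk$ and $\mu=\mu(X)$. We may assume that $b>0$ and
$2K<\mu$. Let $\alpha_1,\dots,\alpha_b$ be an $L^2$-orthonormal basis of the
harmonic $k$-forms, and set
\[
G(x)=\big(\langle\alpha_i(x),\alpha_j(x)\rangle\big)_{1\leq i,j\leq b},
\qquad |G|^2=\sum_{i,j}G_{ij}^2=\tr(G^2).
\]
Then $G$ is smooth and $\int_XG$ is the identity matrix. Each $G(x)$ is the
Gram matrix of vectors in an $r$-dimensional space, so it is positive
semidefinite with at most $r$ nonzero eigenvalues. Using Cauchy--Schwarz
twice, we get
\begin{equation}\label{rank}
b^2=\Big(\int_X\tr G\Big)^2\leq\int_X(\tr G)^2\leq r\int_X|G|^2 .
\end{equation}

Let $\Delta_d$ act on $G$ entry by entry. For each $v\in\mathbb R^b$ the form
$\alpha=\sum_iv_i\alpha_i$ is harmonic and $|\alpha|^2=v^TGv$, so
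\eqref{bochner} gives
\[
v^T(\Delta_dG)v=\Delta_d|\alpha|^2\leq2K|\alpha|^2=2K\,v^TGv .
\]
That is, $2KG-\Delta_dG$ is positive semidefinite at every point. The product
of two positive semidefinite matrices has nonnegative trace, and hence
$\tr(G\,\Delta_dG)\leq2K|G|^2$. Now sum \eqref{poincare} over the entries of
$G$ and integrate by parts:
\[
\int_X|G|^2-b\leq\frac1\mu\sum_{i,j}\int_X|dG_{ij}|^2
=\frac1\mu\int_X\tr(G\,\Delta_dG)\leq\frac{2K}\mu\int_X|G|^2 .
\]
So $(1-2K/\mu)\int_X|G|^2\leq b$, and \eqref{rank} yields
$(1-2K/\mu)\,b^2\leq rb$.
\end{proof}

\section{Finite covers and Euler number}

Ivanov showed that the factor $2$ in the next lemma can be dropped (see
\cite[Section 2]{CGH}), but the easy bound suffices here.

\begin{lemma}\label{cover}
If $\diam(X)\leq D$ and $\widehat X\to X$ is a connected Riemannian cover with
$N$ sheets, then $\diam(\widehat X)\leq2ND$.
\end{lemma}

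\begin{proof}
By path lifting, the closed balls of radius $D$ about the $N$ points of one
fibre cover $\widehat X$. A minimizing geodesic of unit speed spends time at
most $2D$ in each of them.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Put $N=4^n$ and $K=-n^2\kappa$. Since $H^1_{dR}(X)\neq0$, the group $\pi_1(X)$
maps onto $\mathbb Z$, and so onto $\mathbb Z/N\mathbb Z$. Let $\widehat X$ be
the corresponding connected $N$-sheeted cover, with the lifted metric.

As $k(2n-k)\leq n^2$, Lemma \ref{curv} gives $\Ric_k\geq-K$ on $X$, and hence
on $\widehat X$, whenever $k\leq p$ or $k\geq2n-p$. This includes $k=1$. The
hypothesis on $\Lambda$ says that $81N^2D^2K\leq1$, so Lemmas \ref{gap} and
\ref{cover} give
\[
4\mu(\widehat X)+2K\geq\frac1{4N^2D^2}>18K .
\]
Thus $\mu(\widehat X)>4K$, and by Theorem \ref{betti},
\begin{equation}\label{bound}
b_k(\widehat X)<2\binom{2n}k\qquad\text{if }k\leq p\text{ or }k\geq2n-p .
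\end{equation}
The Euler number is multiplicative under finite covers. With congruences taken
modulo $2$, we therefore have
\[
(-1)^nN\chi(X)=(-1)^n\chi(\widehat X)
=\sum_{k\equiv n}b_k(\widehat X)-\sum_{k\not\equiv n}b_k(\widehat X).
\]
The numbers $2\binom{2n}k$ with $k$ of a given parity add up to $2^{2n}=N$.

If $p\geq n-1$, then \eqref{bound} holds for all $k\neq n$, so the second sum
is less than $N$. Hence the integer $(-1)^n\chi(X)$ is greater than $-1$,
which proves (2). If $p=n$, then \eqref{bound} also holds for $k=n$, and the
first sum is less than $N$ as well. Hence $|\chi(X)|<1$, which proves (1).
\end{proof}

\begin{remark}
The hypothesis $H^1_{dR}(X)\neq0$ served only to produce the cover. The same
proof applies whenever $\pi_1(X)$ has a subgroup of finite index $N\geq4^n$
and $\Lambda\leq1/(9nN)$.
\end{remark}

\begin{proof}[\textbf{Proof of Corollary \ref{four}}]
Let $Y=X$ if $X$ is orientable, and let $Y$ be the orientation cover
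otherwise. It suffices to show that $\chi(Y)\geq0$. If $b_1(Y)=0$, then
$\chi(Y)=2+b_2(Y)$ by Poincar\'e duality. If $b_1(Y)>0$, then Theorem
\ref{main}(2) applies with $n=2$, because
$Y\in\mathfrak X(1,\kappa,4D,4\Lambda)$ by Lemma \ref{cover}.
\end{proof}

\end{document}
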